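\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\Inv}{\mathcal{D}}

\title{Shape equivalent continua with no common pointed shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The pointed shape of a continuum may depend on the base point. It is then natural to ask whether two continua of the same shape have the same pointed shape for at least one choice of base points. This is classically true for pointed $1$-movable continua. We show that it is false in general. We construct two shape equivalent continua of dimension at most four such that, whatever the base points, neither dominates the other in the pointed shape category. The two continua are limits of the same finite complexes along freely homotopic bonding maps. In the other direction, we prove that base points can always be matched when the fundamental pro-group is pro-monomorphic.
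\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Shape theory was introduced by Borsuk \cite{Bor68} in order to extend the homotopy classification of polyhedra to arbitrary compact metric spaces. Most of its algebraic invariants require a base point, and a pointed version of the theory soon followed \cite{Bor70}. For connected polyhedra, the two versions classify objects in the same way, since a base point can be moved along a path. A continuum need not contain any path, and its pointed shape $\Sh(X,x)$ may depend on $x$. Comparing the two theories has been a recurring problem in the subject, see \cite{Geo78}, \cite{DS78} and \cite[Chapter II]{MS82}.

At the level of objects, the weakest form of agreement that one can hope for is the following.
\begin{quote}
\emph{If two continua $X$ and $Y$ have the same shape, are there points $x\in X$ and $y\in Y$ such that $\Sh(X,x)=\Sh(Y,y)$?}
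\end{quote}
The answer is positive, for all $x$ and $y$, when $X$ is pointed $1$-movable (see \cite{DS78,MS82}). By the theorem of Hastings and Heller \cite{HH82}, this includes all continua which are shape dominated by a compact polyhedron. The agreement of the two classifications is sometimes stated without any hypothesis, for instance in a passing remark of the survey \cite{Gui}. To our knowledge, neither a proof nor a counterexample has appeared.

Let us recall where the difficulty lies. The substitutes for the path components of a continuum are its strong shape components, that is, the strong shape morphisms from a point \cite{EH76,KM79}. Each of them determines a pointed shape, and shape equivalent continua have corresponding sets of components. However, Geoghegan and Krasinkiewicz \cite{GK91} showed that a component can be \emph{empty}, meaning that no actual point represents it (see also \cite[\S 8]{Mel09}). Which components are empty depends on the continuum and not only on its shape. A negative answer to the above question thus requires two continua of the same shape whose non-empty components are entirely disjoint, under every identification of their shapes. Our main result is that this happens.

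\begin{theorem}\label{theo:main}
There exist continua $X$ and $Y$, of dimension at most $4$, such that $\Sh(X)=\Sh(Y)$ and
\begin{equation*}
\Sh(X,x)\neq\Sh(Y,y)\qquad\text{for all $x\in X$ and all $y\in Y$.}
\end{equation*}
More precisely, for all $x$ and $y$, neither of $(X,x)$ and $(Y,y)$ dominates the other in the pointed shape category.
\end{theorem}

In particular, no strong shape component of $X$ remains non-empty in every continuum of the same shape. The fundamental pro-group of our example is a tower of free abelian groups of unbounded rank. The next theorem shows that some unboundedness of this kind cannot be avoided (see Definition \ref{def:promono} for the terminology).

\begin{theorem}\label{theo:positive}
Let $X$ be a continuum with pro-monomorphic fundamental pro-group. There is a point $x\in X$ such that every continuum $Y$ with $\Sh(Y)=\Sh(X)$ has a point $y$ with $\Sh(Y,y)=\Sh(X,x)$.
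\end{theorem}

This applies to many continua which are not pointed $1$-movable, for instance to all inverse limits of graphs of bounded rank (Corollary \ref{cor:bounded}).

The idea behind Theorem \ref{theo:main} is the following. We build finite complexes $W_k$, with $\pi_1(W_k)=\Z^k$, and two maps $W_{k+1}\to W_k$ which differ by a homotopy dragging the base point once around every coordinate circle. The continua $X$ and $Y$ are the two limits. Each of the added top cells is cut into two halves, by an elementary expansion in the sense of Whitehead \cite{Whi50}. One bonding map collapses the first half and the other collapses the second. Enough auxiliary cells are present for the halves to be placed at independent heights in the universal cover. As a result, every point of $X$ sits at height $0$ in almost all coordinates, while every point of $Y$ sits at height $1$ in almost all coordinates. Finally, further cells of dimension $4$ make those heights visible to a pointed shape invariant.

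The sections are arranged as follows.

Section \ref{sec:prelim} recalls what we need about towers and cells, and defines the invariant.

In Section \ref{sec:blocks}, we carry out the inductive step of the construction at the level of chain complexes. This is the technical core of the paper.

In Section \ref{sec:geometry}, we realize those chain complexes by finite complexes, and obtain the two homotopic bonding maps.

In Section \ref{sec:limits}, we locate the points of the two limits and prove Theorem \ref{theo:main}.

Section \ref{sec:positive}, which does not depend on the construction, contains the proof of Theorem \ref{theo:positive}.

\section{Preliminaries}\label{sec:prelim}

We first fix our conventions on shape and record two standard facts about cells. The reader familiar with these only needs Section \ref{subsec:invariant}.

\subsection{Towers and shape}

\begin{recollection}\label{rec:shape}
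A \textbf{continuum} is a non-empty compact connected metrizable space. A \textbf{tower} is an inverse sequence $Z_0\leftarrow Z_1\leftarrow\cdots$ of finite connected CW-complexes and continuous maps. Every continuum is the limit of a tower. Conversely, the limit $Z$ of a tower is a continuum, of dimension at most $d$ if all the $Z_k$ are. A point $z\in Z$ is a compatible sequence $(z_k)$, and so defines a pointed tower.

Shape morphisms between the limits of two towers are the morphisms between the towers in the pro-homotopy category. Similarly, pointed shape morphisms are the morphisms in the pointed pro-homotopy category \cite[Chapter I]{MS82}. In particular, two towers with the same terms and freely homotopic bonding maps have limits of the same shape. We say that $(Y,y)$ \textbf{dominates} $(X,x)$ if the latter is a retract of the former in the pointed shape category.
\end{recollection}

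\subsection{Maps and cells}

Let $U$ be a simply connected CW-complex, and let $M$ be obtained from $U$ by attaching cells of a single dimension $m\geq 3$. By the relative Hurewicz theorem, $F=\pi_m(M,U)=H_m(M,U)$ is the free abelian group on those cells. Write $\partial\colon F\to\pi_{m-1}(U)$ for the boundary map.

\begin{lemma}\label{lem:cells}
With the above notation, the following hold.
\begin{enumerate}
\item Let $c\in F$. Any map $S^{m-1}\to U$ representing $\partial c$ extends to a map $D^m\to M$ which represents $c$, and whose image lies in the union of $U$ and of the cells occurring in $c$.
\item Any map $S^m\to M$ whose class in $F$ is zero is homotopic to a map into $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, apply the relative Hurewicz theorem to the union of $U$ and of the cells occurring in $c$. This gives a representative of $c$ with the required image. Its boundary is homotopic in $U$ to the given map, and we glue this homotopy to it. The second part is the exact sequence of the pair.
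\end{proof}

\subsection{An invariant of pointed shape}\label{subsec:invariant}

Let $(Z,z)$ be the limit of a pointed tower. Its first \v{C}ech cohomology group is
\begin{equation*}
\check H^1(Z)=\varinjlim \mathrm{Hom}(\pi_1(Z_k,z_k),\Z).
\end{equation*}

\begin{definition}
Let $\kappa\in\check H^1(Z)$ be non-zero, represented for large $k$ by compatible homomorphisms $\kappa_k$. Write $Z_k^\kappa$ for the pointed connected cover of $(Z_k,z_k)$ associated to $\ker\kappa_k$. For a prime $\ell$, define
\begin{equation*}
\Inv_\ell(Z,z;\kappa)=\varinjlim H^4_c(Z^\kappa_k;\F_\ell),
\end{equation*}
where the colimit is taken along the pointed lifts of the bonding maps.
\end{definition}

This requires the lifts to be proper, which is shown in the following proof.

\begin{lemma}\label{lem:functorial}
The group $\Inv_\ell(Z,z;\kappa)$ is well defined, and does not change if $\kappa$ is replaced by a non-zero multiple. A pointed shape morphism $f\colon (Z',z')\to (Z,z)$ with $f^*\kappa\neq 0$ induces a map $\Inv_\ell(Z,z;\kappa)\to\Inv_\ell(Z',z';f^*\kappa)$, functorially in $f$.
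\end{lemma}

\begin{proof}
Let $g\colon P'\to P$ be a pointed map of finite connected complexes, and let $\kappa\colon\pi_1(P)\to\Z$. The cover of $P'$ associated to $\ker(\kappa g_*)$ is the pointed component of the pullback of the cover associated to $\ker \kappa$. Since $P'$ is compact, the pointed lift of $g$ is thus proper. In the same way, a pointed homotopy lifts to a proper homotopy between the pointed lifts. Hence the induced map on $H^4_c$ only depends on the pointed homotopy class of $g$, and is compatible with composition. Passing to the colimit gives the functoriality. Finally, proportional homomorphisms have the same kernel.
\end{proof}

\section{Blocks and their refinements}\label{sec:blocks}

The goal of this section is Proposition \ref{prop:refine}, which produces the chain complex of $W_{k+1}$ from that of $W_k$, together with two chain homotopic maps between them. These chain complexes are assembled from pieces that we call blocks.

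\subsection{Skeleta of tori}

Let $\ell_1<\ell_2<\cdots$ be the odd primes. For $k\geq 0$, let $S_k$ be the $2$-skeleton of the torus $\R^k/\Z^k$, that is, the set of points with at most two non-zero coordinates. Its universal cover $\wt S_k$ is its preimage in $\R^k$. We write $t^a=t_1^{a_1}\cdots t_k^{a_k}$ for the translation by $a\in\Z^k$, and $\one=(1,\dots,1)\in \Z^k$. The linear map
\begin{equation*}
\mu\colon\R^{k+1}\to\R^k,\qquad \mu(x_1,\dots,x_{k+1})=(\ell_1x_1,\dots,\ell_kx_k),
\end{equation*}
sends $\wt S_{k+1}$ to $\wt S_k$. A map $f$ from a $\Z^{k+1}$-space to a $\Z^k$-space is called \textbf{equivariant} if $f(t^ax)=t^{\mu(a)}f(x)$.

For $0\leq b\leq k$, set
\begin{equation*}
R_{b,k}=\Z[t_{b+1}^{\pm1},\dots,t_k^{\pm1}],\qquad
\Pi_{b,k}=\begin{cases}\pi_2(\wt S_k)&\text{if $b=0$,}\\ 0&\text{if $b>0$.}\end{cases}
\end{equation*}
The $R_{0,k}$-module $\Pi_{0,k}$ is finitely generated, by the boundaries of the $3$-cells of the torus. The map $\mu$ induces a ring homomorphism $R_{b,k+1}\to R_{b,k}$, with $\mu(t_i)=t_i^{\ell_i}$ for $i\leq k$ and $\mu(t_{k+1})=1$. \textbf{Semilinear} always means semilinear with respect to $\mu$.

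\subsection{Blocks and admissible chains}

\begin{definition}\label{def:block}
Let $0\leq b\leq k$, and write $R=R_{b,k}$, $\Pi=\Pi_{b,k}$. A \textbf{$(b,k)$-block} is the data of
\begin{itemize}
\item a finite set $E$,
\item a function $d\colon E\to\{b+1,\dots,k+1\}$, called the \textbf{depth},
\item for each $e\in E$, an element $r_e$ of the module $K=\Pi\oplus\bigoplus_{e\in E}Rs_e$.
\end{itemize}
Let $F$ be the free $R$-module on generators $A_e,B_e$, for $e\in E$, and define $\partial\colon F\to K$ by
\begin{equation*}
\partial A_e=r_e-s_e,\qquad \partial B_e=s_e.
\end{equation*}
Let $F^{>i}$ be the submodule spanned by the $A_e$ and $B_e$ with $d(e)>i$. We require that:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\partial F=K$;
\item\label{B2} $(t_i-1)K\subset\partial F^{>i}$, for $b<i\leq k$;
\item\label{B3} if $b>0$, there is exactly one index $o\in E$ of depth $b+1$, and $r_o=0$.
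\end{enumerate}
\end{definition}

Every $c\in F$ decomposes uniquely as $c=c_A+c_B$, where $c_A$ is a combination of the $A_e$ and $c_B$ is a combination of the $B_e$.

\begin{definition}
An element of $F$ is \textbf{admissible} if it is an integral combination of terms of the following two kinds:
\begin{itemize}
\item $t^aA_e$, with $a_i=0$ for all $d(e)\leq i\leq k$;
\item $t^aB_e$, with $a_i=1$ for all $d(e)\leq i\leq k$.
\end{itemize}
\end{definition}

\begin{remark}
One should think of $A_e$ and $B_e$ as the two halves of a cell attached along $r_e$, and of $s_e$ as the sphere separating them. Condition \ref{B2} says that either half can be translated in the $i$-th direction, at the cost of cells of depth greater than $i$. The next lemma uses this to move all cells to their admissible heights.
\end{remark}

\begin{lemma}\label{lem:normal}
Consider a $(b,k)$-block.
\begin{enumerate}
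\item For $b\leq i\leq k$, every element of $\partial F^{>i}$ is the boundary of an admissible element of $F^{>i}$.
\item If $b>0$, there is an admissible element $A_o+t_{b+1}\cdots t_kB_o+c$, with $c\in F^{>b+1}$, whose boundary is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the first part by descending induction on $i$. All elements of $F^{>k}$ are admissible. Let $i<k$, and let $C$ be a generator $A_e$ or $B_e$ of depth $i+1$. Given a monomial $t^a$, let $t^{a'}C$ be the admissible term with $a'_j=a_j$ for $j\leq i$. Then $t^a-t^{a'}$ belongs to the ideal generated by the $t_j-1$, for $i<j\leq k$. By \ref{B2},
\begin{equation*}
\partial(t^aC)-\partial(t^{a'}C)=(t^a-t^{a'})\,\partial C\in\partial F^{>i+1}.
\end{equation*}
Hence, modulo $\partial F^{>i+1}$, every element of $\partial F^{>i}$ is the boundary of an admissible element of $F^{>i}$. The induction hypothesis concludes.

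For the second part, if $b=k$ take $c=0$. Otherwise, the boundary of $A_o+t_{b+1}\cdots t_kB_o$ is $(t_{b+1}\cdots t_k-1)s_o$. This lies in $\partial F^{>b+1}$ by \ref{B2}, and we apply the first part.
\end{proof}

\subsection{Refining a block}

Fix a $(b,k)$-block, and write $\Pi=\Pi_{b,k}$ and $\Pi'=\Pi_{b,k+1}$. If $b=0$, let $p,q\colon\Pi'\to\Pi$ be induced by the maps $\mu$ and $t^{\one}\mu$ from $\wt S_{k+1}$ to $\wt S_k$. If $b>0$, let them be zero. In what follows, primes indicate the data of a $(b,k+1)$-block.

\begin{proposition}\label{prop:refine}
Let $h\colon\Pi'\to F$ be a semilinear map with $\partial h=q-p$. There exist a $(b,k+1)$-block, semilinear extensions $p,q\colon K'\to\Pi$ and $h\colon K'\to F$, and semilinear maps $p,q\colon F'\to F$, with the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} On $K'$, one has $\partial h=q-p$. On $F'$, one has $\partial p=p\partial$, $\partial q=q\partial$ and $h\partial=q-p$.
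\item\label{R2} For all $e\in E'$, one has $p(s_e)=0$, $p(B_e)=0$ and $q(A_e)=0$.
\item\label{R3} For all $e\in E'$, there is an admissible $D_e\in F^{>d(e)-1}$ such that
\begin{equation*}
p(A_e)_A=(D_e)_A\qquad\text{and}\qquad q(B_e)_B=(D_e)_B.
\end{equation*}
\item\label{R4} If $b>0$, then $D_{o'}$ is the element given by Lemma \ref{lem:normal}(2).
\end{enumerate}
\end{proposition}

\begin{proof}
We first define the block. Its indices are created as follows.
\begin{itemize}
\item If $b>0$, start with one index $o'$ of depth $b+1$, with $r_{o'}=0$.
\item If $b=0$, choose a finite generating set of $\Pi'$. For each generator $g$, start with one index of depth $1$ with $r=g$ and, for each $1\leq i\leq k+1$, one index of depth $i+1$ with $r=(t_i-1)g$.
\item Whenever an index $e$ has been created, create for each $d(e)\leq i\leq k+1$ an index of depth $i+1$, with $r=(t_i-1)s_e$.
\end{itemize}
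The last rule strictly increases the depth, which never exceeds $k+2$. Hence $E'$ is finite. Conditions \ref{B1} and \ref{B3} are clear, since $r_e=\partial(A_e+B_e)$ and $s_e=\partial B_e$. It is enough to check \ref{B2} on generators of $K'$. For the generators of $\Pi'$, and for $s_e$ with $d(e)\leq i$, we have created the required index. If $d(e)>i$, then $s_e=\partial B_e$ already lies in $\partial F'^{>i}$.

We now define the maps by induction on the depth of $e\in E'$. The element $r_e$ only involves $\Pi'$ and spheres $s_{e'}$ of smaller depth, so $p(r_e)$, $q(r_e)$ and $h(r_e)$ are already defined, and $\partial h(r_e)=q(r_e)-p(r_e)$. We claim that
\begin{equation*}
w_e=p(r_e)+\partial\big(h(r_e)_B\big)\quad\text{belongs to}\quad\partial F^{>d(e)-1}.
\end{equation*}
If $d(e)=b+1$, this is \ref{B1}. Otherwise, $d(e)=i+1$ and $r_e=(t_i-1)g$, for some $g$ on which the maps are defined. By semilinearity,
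\begin{equation*}
w_e=(\mu(t_i)-1)\big(p(g)+\partial(h(g)_B)\big).
\end{equation*}
This is zero if $i=k+1$. If $i\leq k$, it lies in $(t_i-1)K$, and the claim follows from \ref{B2}.

By Lemma \ref{lem:normal}, there is thus an admissible $D_e\in F^{>d(e)-1}$ with $\partial D_e=w_e$. If $e=o'$, then $w_e=0$ and we choose $D_e$ as in \ref{R4}. Define the maps by \ref{R2} and by
\begin{equation*}
p(A_e)=D_e-h(r_e)_B,\qquad q(B_e)=h(s_e)=D_e+h(r_e)_A,\qquad q(s_e)=q(r_e).
\end{equation*}
Then \ref{R3} holds. Furthermore, we have
\begin{equation*}
\partial p(A_e)=p(r_e),\qquad \partial q(B_e)=p(r_e)+\partial h(r_e)=q(s_e),\qquad q(r_e-s_e)=0.
\end{equation*}
This shows that $p$ and $q$ commute with $\partial$, and that $\partial h(s_e)=q(s_e)-p(s_e)$. Finally, $h\partial(B_e)=q(B_e)$ and $h\partial(A_e)=h(r_e)-h(s_e)=-p(A_e)$, which completes the proof of \ref{R1}.
\end{proof}

\section{Two homotopic bonding maps}\label{sec:geometry}

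In this section, we turn blocks into finite complexes, and the maps of Proposition \ref{prop:refine} into continuous maps.

\subsection{The complex associated to a family of blocks}

Suppose that we are given a $(b,k)$-block for each $0\leq b\leq k$. From now on, we extend scalars, so that $K$ and $F$ are modules over the full group ring $R_{0,k}$ of $\Z^k$. Set $m=3$ for the block $b=0$, and $m=4$ for the other blocks.

For a given $b$, let $U_b$ be the wedge of $S_k$ with one sphere $s_e$ of dimension $m-1$ for each $e\in E$. If $b=0$, then $K=\pi_2(\wt U_0)=H_2(\wt U_0)$. If $b>0$, then $K$ is the free submodule of $\pi_3(\wt U_b)$ generated by the spheres, and it maps isomorphically to $H_3(\wt U_b)$. Let $M_b$ be obtained from $U_b$ by attaching $m$-cells $A_e$ and $B_e$ along the classes $r_e-s_e$ and $s_e$. If $b>0$, we choose the attaching maps to take values in the union $L_b\subset U_b$ of the spheres and of the $1$-skeleton of $S_k$. Lifting the characteristic maps at the origin gives a \textbf{preferred lift} of each cell, again written $A_e$ or $B_e$. This identifies $\pi_m(\wt M_b,\wt U_b)$ with $F$, compatibly with $\partial$.

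\begin{definition}
The complex $W_k$ is the union of $M_0,\dots,M_k$, glued along their common subcomplex $S_k$. The cells $A_e$ of all blocks, and their lifts, are called \textbf{$A$-cells}, and similarly for the \textbf{$B$-cells}.
\end{definition}

Thus $W_k$ is a finite connected complex of dimension at most $4$, with $\pi_1(W_k)=\Z^k$. Note that $\wt M_0$ is $2$-connected, by \ref{B1}.

The blocks play two different roles. The block $b=0$ provides the room needed to drag $S_{k+1}$ along the loop $\one$. The block $b>0$ will mark a height in the $b$-th coordinate. To separate these marks from one another, let $\varepsilon(b)=0$ for odd $b$ and $\varepsilon(b)=1$ for even $b$, and define
\begin{equation*}
\lambda_{0,k}=1,\qquad \lambda_{b,k}=n_{b,k}\,t_b^{\varepsilon(b)},\quad\text{where}\quad n_{b,k}=\prod_{1\leq i\leq k,\ i\neq b}\ell_i\qquad(1\leq b\leq k).
\end{equation*}
For $b>0$, the maps $p$ and $q$ vanish on $K'$. Hence the identities \ref{R1} remain true when $p$, $q$ and $h$ are all multiplied by $\lambda_{b,k}$.

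\subsection{Realizing the refinements}

\begin{proposition}\label{prop:tower}
There are complexes $W_k$, $k\geq 0$, of the above form, and equivariantly homotopic equivariant maps $\wt p,\wt q\colon\wt W_{k+1}\to\wt W_k$, with the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} On $\wt S_{k+1}$, one has $\wt p=\mu$ and $\wt q=t^{\one}\mu$.
\item\label{T2} The map $\wt p$ sends the complement of the open $A$-cells into $\wt S_k$, and $\wt q$ sends the complement of the open $B$-cells into $\wt S_k$. Both maps send the block $k+1$ into $\wt S_k$.
\item\label{T3} For $b\leq k$, the block $b$ of $W_{k+1}$ is obtained from the block $b$ of $W_k$ by Proposition \ref{prop:refine}. The maps $\wt p$ and $\wt q$ send $(\wt M'_b,\wt U'_b)$ to $(\wt M_b,\wt U_b)$, and induce $\lambda_{b,k}p$ and $\lambda_{b,k}q$ on $F'$.
\item\label{T4} For $e$ in such a block, $\wt p(A_e)$ lies in the union of $\wt U_b$ and of the cells occurring in $\lambda_{b,k}p(A_e)$. The same holds for $\wt q(B_e)$ and $\lambda_{b,k}q(B_e)$.
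\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_0$ be a point, with the empty $(0,0)$-block, and assume that $W_k$ has been constructed. Since $\Z^{k+1}$ acts freely on cells, equivariant maps and homotopies can be defined on one cell in each orbit, and we do so without further mention.

\emph{The skeleton.} We construct an equivariant homotopy $H\colon\wt S_{k+1}\times[0,1]\to\wt M_0$ from $\mu$ to $t^{\one}\mu$. On the vertex, take an edge path from $0$ to $\one$. Since $\wt S_k$ is simply connected, we can extend over the edges with values in $\wt S_k$. Since $\wt M_0$ is $2$-connected, we can extend over the $2$-cells. Sending a cycle to its track under $H$ defines a semilinear map
\begin{equation*}
h\colon\Pi_{0,k+1}=H_2(\wt S_{k+1})\to H_3(\wt M_0,\wt U_0)=F,
\end{equation*}
with signs chosen so that $\partial h=q-p$.

\emph{The blocks.} Apply Proposition \ref{prop:refine} to the block $0$ with this map $h$, and to the blocks $1,\dots,k$ with $h=0$. Add the $(k+1,k+1)$-block with a single index, for which $r=0$. This defines $W_{k+1}$. The last block is a $4$-sphere attached at the vertex. We define $\wt p$, $\wt q$ and $H$ on it by first collapsing it to that vertex. Now fix $b\leq k$, and write $\lambda=\lambda_{b,k}$.

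\emph{The spheres.} On $s_e$, let $\wt p$ be constant, and let $\wt q$ be a map into $\wt S_k$ representing $q(s_e)\in\Pi$. Thus both maps send $\wt U'_b$ into $\wt S_k$. The remaining part of $s_e\times[0,1]$ is an $m$-cell, whose boundary is mapped to $\wt U_b$ and represents $\partial(\lambda h(s_e))$, by \ref{R1}. By Lemma \ref{lem:cells}, we can extend $H$ over it, with values in $\wt M_b$, in such a way that the track of $s_e$ is $\lambda h(s_e)$.

It follows that the track of the attaching map of any cell $C=A_e$ or $B_e$ lies in $\wt M_b$, and has class $\lambda h(\partial C)$ in $F$. Indeed, the class of a track only depends on the homology class of the cycle. For $b>0$, we use here that the attaching maps lie over $L'_b$, and that the tracks of the edges lie in $\wt S_k$.

\emph{The cells.} The attaching map of $B_e$ becomes null-homotopic in $\wt S_k$ under $\wt p$. So does the attaching map of $A_e$ under $\wt q$, because $q(r_e-s_e)=0$ in $\Pi$. Hence we can extend $\wt p$ over $B_e$ and $\wt q$ over $A_e$, with values in $\wt S_k$. Next, by \ref{R1} and Lemma \ref{lem:cells}(1), we can extend $\wt p$ over $A_e$ and $\wt q$ over $B_e$ so that they represent $\lambda p(A_e)$ and $\lambda q(B_e)$, and satisfy \ref{T4}.

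It remains to extend $H$ over $C\times[0,1]$, for $C=A_e$ or $B_e$. The obstruction is an element of $\pi_m(\wt M_b)$, whose image in $F$ is, up to sign,
\begin{equation*}
\lambda\big(q(C)-p(C)-h(\partial C)\big)=0.
\end{equation*}
By Lemma \ref{lem:cells}(2), it comes from $\pi_m(\wt U_b)$. We can thus cancel it by adding a sphere in $\wt U_b$ to the map $\wt p$ if $C=A_e$, and to the map $\wt q$ if $C=B_e$. This affects none of the properties \ref{T1}--\ref{T4}, and the homotopy now extends.
\end{proof}

\section{The two limits have no common pointed shape}\label{sec:limits}

The maps $\wt p$ and $\wt q$ of Proposition \ref{prop:tower} descend to freely homotopic maps $W_{k+1}\to W_k$. Let $X$ be the limit of the $W_k$ along the former, and $Y$ the limit along the latter. By Recollection \ref{rec:shape}, these are continua of dimension at most $4$, and $\Sh(X)=\Sh(Y)$.

To treat both at once, let $(Z,\wt f,\nu)$ stand for either $(X,\wt p,0)$ or $(Y,\wt q,1)$. By a \textbf{live} cell we mean an $A$-cell in the first case, and a $B$-cell in the second. Both bonding maps induce $\mu$ on fundamental groups, so that
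\begin{equation}\label{eq:H1}
\check H^1(Z)=\bigoplus_{j\geq 1}\Z[1/\ell_j]\,\kappa_j,
\end{equation}
where $\kappa_j$ is the class of the $j$-th coordinate of $\pi_1(W_j)$. We abbreviate $\Inv_{\ell_j}(Z,z;\kappa_j)$ to $\Inv^j(Z,z)$. The main content of this section is the following computation.

\begin{proposition}\label{prop:compute}
For every $z\in Z$ and all sufficiently large $j$, the group $\Inv^j(Z,z)$ is non-zero if and only if $\varepsilon(j)=\nu$.
\end{proposition}

Let us first see how it implies the main theorem.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $x\in X$ and $y\in Y$. Suppose that $u\colon(X,x)\to(Y,y)$ and $v\colon(Y,y)\to(X,x)$ are pointed shape morphisms such that $vu$ is the identity. In \eqref{eq:H1}, the $j$-th summand is the subgroup of elements divisible by all powers of $\ell_j$. It is thus preserved by $u^*$ and $v^*$. Since it has rank one and $u^*v^*$ is the identity, both maps are injective on it. By Lemma \ref{lem:functorial}, $\Inv^j(X,x)$ is then a retract of $\Inv^j(Y,y)$, for all $j$. This contradicts Proposition \ref{prop:compute} for large odd $j$. Exchanging the roles of $X$ and $Y$, and taking $j$ even, shows that $(X,x)$ does not dominate $(Y,y)$ either.
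\end{proof}

\subsection{Locating the points of the limits}

\begin{lemma}\label{lem:heights}
Let $z=(z_k)\in Z$. There are lifts $\wt z_k\in\wt W_k$ and an integer $j_0$ with the following property. If $a(k)\in\Z^k$ is defined by $\wt f(\wt z_{k+1})=t^{a(k)}\wt z_k$, then
\begin{equation*}
a(k)_j=\nu\qquad\text{whenever $j_0\leq j\leq k$.}
\end{equation*}
\end{lemma}

\begin{proof}
Assume first that $z_k\in S_k$ for all $k$, and take the lifts in $[0,1)^k$. If the $j$-th coordinate of $z_k$ is non-zero, then so is that of $z_{k+1}$, by \ref{T1}. Since each $z_k$ has at most two non-zero coordinates, there are at most two indices $j$ for which this ever happens. For any other $j$, the $j$-th coordinate of $\wt z_k$ is $0$, and that of $\wt f(\wt z_{k+1})$ is $\nu$. This proves the lemma in this case.

Otherwise, since $S_{k+1}$ is mapped into $S_k$, we have $z_k\notin S_k$ for all large $k$. By \ref{T2} and \ref{T3}, there are $k_0$ and $b\leq k_0$ such that, for all $k\geq k_0$, the point $z_k$ lies in an open live cell of the block $b$. Let $e_k$ be the index of this cell, and choose $\wt z_k$ in its preferred lift $C_k$. By \ref{T4} and \ref{R3}, the cell $t^{a(k)}C_k$ occurs in $\lambda_{b,k}D_{e_{k+1}}$. This element is admissible, because $\lambda_{b,k}$ involves no variable other than $t_b$ and all depths exceed $b$. It also belongs to $F^{>d(e_{k+1})-1}$. Hence, for $k\geq k_0$,
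\begin{equation*}
d(e_{k+1})\leq d(e_k)\qquad\text{and}\qquad a(k)_j=\nu\quad\text{for $d(e_k)\leq j\leq k$.}
\end{equation*}
In particular $d(e_k)\leq d(e_{k_0})\leq k_0+1$, and we can take $j_0=k_0+1$.
\end{proof}

\subsection{Computing the invariant}

\begin{proof}[Proof of Proposition \ref{prop:compute}]
Choose lifts and $j_0$ as in Lemma \ref{lem:heights}. Fix $j\geq j_0$, and write $\ell=\ell_j$ and $\delta=\varepsilon(j)-\nu$. For $k\geq j$, the cover $V_k$ of $W_k$ associated to $\kappa_j$ is the quotient of $\wt W_k$ by the $t_i$ with $i\neq j$. We point it by the image of $\wt z_k$. By Lemma \ref{lem:heights}, the pointed lift $g_k\colon V_{k+1}\to V_k$ of the bonding map is induced by $t_j^{-\nu}\wt f$.

The maps $g_k$ preserve $3$-skeleta. The group $H^4_c(V_k;\F_\ell)$ is generated by the classes of the cochains dual to the $4$-cells. These cells are the $t_j^nC$, where $n\in\Z$ and $C$ is the image of a preferred cell in a block $b\geq 1$. We call $n$ the \textbf{sheet} of such a cell. By \ref{T2} and \ref{T3}, we have the following two facts.
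\begin{itemize}
\item If $b\neq j$, then $\ell$ divides $n_{b,k}$. Hence $g_k^*$ sends all $4$-cochains of the block $b$ to zero.
\item For the block $j$, the maps $p$ and $q$ are defined over $R_{j,k}$, and so do not involve $t_j$. Hence $g_k$ sends a cell of sheet $n$ to a chain of sheet $\ell n+\delta$.
\end{itemize}

Suppose that $\delta=\pm1$. If $\Inv^j(Z,z)$ were non-zero, some cochain supported on a single sheet of the block $j$ would have non-zero pullbacks at all later stages. This would give integers $n_k$, for all large $k$, with $n_k=\ell n_{k+1}+\delta$. The integers $m_k=(\ell-1)n_k+\delta$ would then satisfy $m_k=\ell m_{k+1}$, and so would all be zero. This is impossible since they are odd. Hence $\Inv^j(Z,z)=0$.

Suppose now that $\delta=0$. In the sheet $0$ of the block $j$ of $V_k$, consider the two cells $A_o$ and $B_o$ of depth $j+1$, and let $\phi_k$ be the cochain dual to the live one. Since $r_o=0$, the chain $A_o+B_o$ is a cycle. It pairs to $1$ with $\phi_k$, so the class of $\phi_k$ is non-zero. Let us compute $g_k^*\phi_k$. It is supported on the sheet $0$ of the block $j$. It vanishes on the cells which are not live, by \ref{R2}, and on the live cells of depth greater than $j+1$, by \ref{R3}. By \ref{R4}, it takes the value $n_{j,k}$ on the remaining cell. Thus $g_k^*\phi_k=n_{j,k}\phi_{k+1}$. Since $n_{j,k}$ is prime to $\ell$, we conclude that $\Inv^j(Z,z)\neq 0$.
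\end{proof}

\begin{remark}
The integer $j_0$ depends on the point, and this is essential. For any single $j$, the argument of Lemma \ref{lem:points} below shows that both $X$ and $Y$ have points at which $\Inv^j$ is non-zero. It is only the asymptotic behaviour in $j$ which tells the two continua apart.
\end{remark}

\section{Matching base points in the pro-monomorphic case}\label{sec:positive}

In this section, we prove Theorem \ref{theo:positive}. The point $x$ will be selected by a compactly supported cohomology class on a covering space.

\begin{definition}\label{def:promono}
A tower $(Z_k)$ is \textbf{pro-monomorphic} if there is an $n$ with the following property. For each $m\geq n$, there is a $k\geq m$ such that every loop in $Z_k$ which becomes null-homotopic in $Z_n$ already does so in $Z_m$. A continuum has \textbf{pro-monomorphic fundamental pro-group} if it is the limit of such a tower.
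\end{definition}

\subsection{Compact supports select points}

Let $G$ be a countable group. By a \textbf{$G$-tower}, we mean a tower $(Z_k)$ together with principal $G$-coverings $\wt Z_k\to Z_k$ and $G$-maps $\wt Z_{k+1}\to\wt Z_k$ over the bonding maps. The spaces $\wt Z_k$ need not be connected. Note that $G$-maps and $G$-homotopies between such coverings are proper.

\begin{lemma}\label{lem:nonzero}
For every $G$-tower, $\varinjlim H^*_c(\wt Z_k;\Z)\neq 0$.
\end{lemma}

\begin{proof}
The compactly supported cellular cochains of $\wt Z_k$ form a bounded complex $P_k$ of finitely generated free $\Z G$-modules. Cellular approximations of the bonding maps give $\Z G$-chain maps $P_k\to P_{k+1}$. Assume that their colimit $P$ is acyclic. Then $P_0\to P$ is null-homotopic. Since $P_0$ is finitely generated and free, some map $P_0\to P_k$ is already null-homotopic. Taking $G$-coinvariants, we find that the bonding map induces zero on ordinary cohomology. This is absurd in degree $0$.
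\end{proof}

\begin{lemma}\label{lem:points}
Consider a $G$-tower and a class $c\in H^*_c(\wt Z_0)$, with any coefficients.
\begin{enumerate}
\item If the pullback of $c$ to every $\wt Z_k$ is non-zero, there is a compatible sequence of components $C_k\subset\wt Z_k$ on each of which this pullback is non-zero.
\item For any such sequence, $\varprojlim C_k$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The class $c$ comes from $H^*(\wt Z_0,\wt Z_0\setminus Q_0)$, for some compact set $Q_0$. Its preimage $Q_k$ in $\wt Z_k$ is compact, and the pullback of $c$ vanishes on any component missing $Q_k$. Hence the components on which it is non-zero form an inverse sequence of non-empty finite sets, which proves the first part. For the second part, the $C_k\cap Q_k$ form an inverse sequence of non-empty compact spaces.
\end{proof}

\subsection{Proof of Theorem \ref{theo:positive}}

We need one last observation about pointed towers.

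\begin{lemma}\label{lem:loops}
Consider two pointed towers with the same terms $(Z_k,z_k)$, and bonding maps $u_k,v_k\colon Z_{k+1}\to Z_k$. Assume that, for $k\geq 2$, the maps $u_k$ and $v_k$ are freely homotopic along a loop which becomes null-homotopic in $Z_{k-2}$. Then the two towers are isomorphic in the pointed pro-homotopy category.
\end{lemma}

\begin{proof}
Omitting indices, the assumption gives pointed homotopies $u^2v\simeq u^3$ and $v^2u\simeq v^3$. Hence $u^2$ and $v^2$ define morphisms between the two towers. They are mutually inverse, since $u^2v^2\simeq u^4$ and $v^2u^2\simeq v^4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:positive}]
Write $X$ as the limit of a pro-monomorphic tower $(X_k,p_k)$. With $n$ as in Definition \ref{def:promono}, let $G=\pi_1(X_n)$, and pull back the universal cover of $X_n$ to obtain a $G$-tower. After passing to a subsequence, we may assume that
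\begin{itemize}
\item[$(*)$] a loop in $X_k$ which lifts to a loop in $\wt X_k$ becomes null-homotopic in $X_{k-1}$.
\end{itemize}
By Lemmas \ref{lem:nonzero} and \ref{lem:points}, after discarding finitely many terms, there are a class $c\in H^*_c(\wt X_0;\Z)$, compatible components $C_k\subset\wt X_k$ on which $c$ is non-zero, and a point $(\wt x_k)\in\varprojlim C_k$. Let $x\in X$ be its image. All of these properties survive passage to a further subsequence.

Let $Y$ be the limit of a tower $(Y_k,q_k)$, and assume that $\Sh(Y)=\Sh(X)$. After passing to subsequences, there are maps $f_k\colon X_{k+1}\to Y_k$ and $g_k\colon Y_k\to X_k$, with free homotopies
\begin{equation*}
g_kf_k\simeq p_k\qquad\text{and}\qquad f_kg_{k+1}\simeq q_k.
\end{equation*}
Set $\wt Y_k=g_k^*\wt X_k$, with its natural map $\wt g_k$ to $\wt X_k$. Lifting the first homotopy gives a $G$-map $\wt f_k$ over $f_k$, with $\wt g_k\wt f_k$ $G$-homotopic to $\wt p_k$. Lifting the second gives a $G$-map $\wt q_k$ over $q_k$, which is $G$-homotopic to $\wt f_k\wt g_{k+1}$. This makes $(Y_k)$ a $G$-tower.

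Let $C'_k$ be the component of $\wt Y_k$ containing $\wt f_k(C_{k+1})$. Then $\wt g_k(C'_k)\subset C_k$, and the $C'_k$ are compatible. The pullback of $\wt g_0^*c$ to $C'_k$ is non-zero, because its further pullback to $C_{k+1}$ is that of $c$. By Lemma \ref{lem:points}, there is a point $(\wt y_k)\in\varprojlim C'_k$. Let $y\in Y$ be its image.

Using paths in $C_k$ and $C'_k$ and the homotopy extension property, we may change $\wt f_k$ and $\wt g_k$ by $G$-homotopies so that they preserve the chosen points. The maps $f_k$ and $g_k$ are now pointed, so the pointed towers $(X_k,g_kf_k)$ and $(Y_k,f_kg_{k+1})$ are isomorphic. It remains to compare them with the original ones.

The maps $g_kf_k$ and $p_k$ are freely homotopic along a loop which lifts to a loop in $\wt X_k$. By $(*)$, it becomes null-homotopic in $X_{k-1}$. Similarly, $f_kg_{k+1}$ and $q_k$ are freely homotopic along a loop which lifts to a loop in $\wt Y_k$. By $(*)$, it is killed by $p_{k-1}g_k$, hence also by $q_{k-2}q_{k-1}\simeq f_{k-2}p_{k-1}g_k$. Two applications of Lemma \ref{lem:loops} give $\Sh(X,x)=\Sh(Y,y)$.
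\end{proof}

\begin{corollary}\label{cor:bounded}
The conclusion of Theorem \ref{theo:positive} holds whenever $X$ is the limit of a tower whose fundamental groups are free groups, free abelian groups or surface groups, with a bounded number of generators.
\end{corollary}

\begin{proof}
For $n<k$, let $G_{n,k}$ be the image of $\pi_1(X_k)$ in $\pi_1(X_n)$. These groups fall into finitely many isomorphism classes, all of them Hopfian. By Ramsey's theorem, we can pass to a subsequence for which they are all isomorphic. For $0<m<k$, the surjection $G_{m,k}\to G_{0,k}$ is then injective, so that the tower is pro-monomorphic.
\end{proof}

\begin{remark}
We do not know the smallest dimension in which Theorem \ref{theo:main} holds. In particular, our results do not decide the case of one-dimensional continua which are not limits of graphs of bounded rank.
\end{remark}

\end{document}
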